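\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,palatino}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\Id}{\mathrm{Ideal}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\epsilon}
\newcommand{\ol}{\overline}

\begin{document}

\title[$\C(X)$-algebras with fibers of stable rank one]{The Cuntz semigroup of $\C(X)$-algebras with fibers of stable rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

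\begin{abstract}
We compute the Cuntz semigroup of a separable $\C(X)$-algebra whose fibers have stable rank one, in terms of the continuous sections of the Cuntz semigroups of the fibers and of the projections in quotients of the algebra. No further hypothesis is needed if $X$ has dimension at most two. The computation also holds in dimension three if the ideals of the fibers have trivial $K_1$, and in every finite dimension if the fibers have no elementary ideal-quotients. Examples show that none of these restrictions can be removed. As a consequence, we obtain a necessary and sufficient condition for the Cuntz semigroup to agree with the semigroup of continuous sections.
\end{abstract}

\maketitle

\section*{Introduction}

A positive element $a$ of a $\C(X)$-algebra $A$ has a Cuntz class in each fiber $A_x$, and these classes form a continuous section $\hat a$ of the bundle $F_{\Cu(A)}=\sqcup_{x}\Cu(A_x)$. Antoine, Bosa and Perera proved in \cite[Theorem 3.12]{ABP} that the resulting map
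\[
\alpha\colon\Cu(A)\to\Gamma(X,F_{\Cu(A)})
\]
is an isomorphism if $X$ is one dimensional and $A$ is a continuous field whose fibers have \emph{no $K_1$ obstructions}. This means that they have stable rank one and that all their ideals have trivial $K_1$. The case of trivial fields had been settled in \cite{APS}.

Outside this setting $\alpha$ need not be injective, because projections that are equivalent in every fiber may fail to be equivalent. For certain trivial fields $\C_0(X,D)$ it is known that this is the only obstruction, provided that projections in quotients are taken into account. For $D=\mathbb C$ this is due to Robert when $\dim X\leq 2$ (\cite{Rob}), and to Robert and Tikuisis when $\dim X\leq 3$ (\cite{RT}). Tikuisis proved it for simple, unital, $\mathcal Z$-stable ASH algebras $D$ and spaces of any dimension (\cite{Tik}). Antoine, Dadarlat, Perera and Santiago treated simple algebras of stable rank one over the circle (\cite{ADPS}). The results in dimension greater than one rest on the theory of vector bundles, and so they require fibers built from subhomogeneous algebras. For more general fibers, Seth and Vilalta have recently shown that $\C(X,D)$ is pure if $D$ is pure and has stable rank one (\cite{SV}); their argument does not go through a computation of the semigroup.

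Here we carry out the computation for $\C(X)$-algebras with fibers of stable rank one. Call such an algebra \emph{admissible} if it is separable and one of the following holds:
\begin{enumerate}[{\rm (a)}]
\item $\dim X\leq 2$;
\item $\dim X\leq 3$ and the fibers have no $K_1$ obstructions;
\item $\dim X<\infty$ and the fibers are \emph{nowhere scattered}, that is, they have no nonzero elementary ideal-quotients.
\end{enumerate}
The last case includes all fields over finite dimensional spaces whose fibers are simple, non-elementary and of stable rank one. The field is not assumed to be continuous, and the fibers are not assumed to be nuclear or to have strict comparison.

Our main result, Theorem \ref{thm:main}, identifies the Cuntz semigroup of an admissible algebra with the semigroup of pairs $(f,(p_J)_J)$. Here $f$ is a continuous section, $J$ runs over the ideals modulo which $f$ is locally given by a projection, and the $p_J\in V(A/J)$ are compatible classes that induce $f$. The shape of this invariant is taken from \cite{RT,Tik}. The theorem contains \cite[Theorem 3.12]{ABP} and the computations for trivial fields quoted above, with the exception of the infinite dimensional spaces allowed in \cite{Tik}. For nontrivial fields over such spaces the statement is false. It also becomes false if the bound in (a) or (b) is raised, or if fibers of stable rank two are allowed (Examples \ref{ex:tori} and \ref{ex:infinite}).

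It follows that, for admissible $A$, the map $\alpha$ is an isomorphism exactly when fiberwise equivalent projections are equivalent in every quotient of $A\otimes\mathcal K$ (Corollary \ref{cor:iff}). This gives the optimal hypothesis on fibers of stable rank one in the theorem of Antoine, Bosa and Perera, in each finite dimension (Corollary \ref{cor:optimal}). Along the way we extend the embedding theorem for vector bundles, with its sharp constant, to fibers of stable rank one (Theorem \ref{thm:gap}).

The tool that replaces vector bundles is Theorem \ref{thm:conn}. It says that the analogues of the complex Stiefel manifolds over a C$^*$-algebra of stable rank one are as highly connected as the classical ones, up to one degree that is lost to $K_1$. We prove it in Section 2. Section 3 determines the order of $\Cu(A)$, Section 4 determines the range of the invariant, and Section 5 contains the consequences and the examples.

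\section{Preliminaries}

\subsection{The Cuntz semigroup}
Ideals are closed and two-sided unless we speak of left ideals. We write $\Id(c)$ and $\Her(c)$ for the ideal and the hereditary subalgebra generated by $c$, and $\tilde D$ for $D$ with a new unit adjoined. For positive elements, $a\preceq b$ means that $a=\lim x_nbx_n^*$ for some sequence $(x_n)$, and $a\sim b$ means $a\preceq b\preceq a$. The classes $[a]$ of positive elements of $D\otimes\mathcal K$ form the ordered semigroup $\Cu(D)$. We refer to \cite{CEI} for suprema and for the compact containment relation $\ll$. The Murray--von Neumann semigroup is denoted by $V(D)$. We shall use the following known facts.

\begin{proposition}\label{prop:facts}
Let $D$ be a C$^*$-algebra, let $a,b\in D_+$ and let $u',u,v\in\Cu(D)$.
\begin{enumerate}[{\rm (i)}]
\item {\rm (\cite{Ror})} $a\preceq b$ if and only if for each $\e>0$ there is $\delta>0$ with $(a-\e)_+\preceq(b-\delta)_+$. If $\|a-b\|<\e$, then $(a-\e)_+\preceq b$.
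\item {\rm (\cite[Section 7]{RW})} If $u'\ll u\leq v$, there is $w$ with $u'+w\leq v\leq u+w$.
\item {\rm (\cite{CRS})} Let $I$ be a separable ideal and let $\infty_I$ be the largest element of $\Cu(I)$. Then $u\leq v$ holds in $\Cu(D/I)$ if and only if $u\leq v+\infty_I$.
\end{enumerate}
Suppose now that $D$ has stable rank one.
\begin{enumerate}[{\rm (i)}]\setcounter{enumi}{3}
\item {\rm (\cite[Theorem 4.3]{RW})} If $u+[a]\leq v+[(a-\e)_+]$ for some $\e>0$, then $u\leq v$.
\item {\rm (\cite[Theorem 3]{CEI})} If $a\preceq b$, then $a=z^*z$ for some $z\in\ol{bD}$.
\item {\rm (\cite{APRT}, \cite{TV})} If $D$ is nowhere scattered, $u'\ll u$ and $k\geq1$, there is $w$ with $kw\leq u$ and $u'\leq\sup_n nw$.
\end{enumerate}
\end{proposition}

Part (vi) is the Global Glimm Property, in the form of \cite[Theorem 3.6]{TV}.

For $D$ of stable rank one, put $\kappa(D)=1$ if $D$ has no $K_1$ obstructions, and $\kappa(D)=0$ otherwise. The condition $\kappa(D)=1$ passes to $\tilde D$ by the six-term exact sequence, and to quotients because invertible elements lift. If $T$ is a finite polyhedron with $\dim T\leq\kappa(D)$, then $\C(T,D)$ has stable rank one (\cite[Theorem 1.9]{ABPP}).

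\subsection{$\C(X)$-algebras and continuous sections}
Throughout, $X$ is a compact metrizable space and $A$ is a separable $\C(X)$-algebra. Replacing $A$ by $A\otimes\mathcal K$ affects neither the hypotheses nor the semigroups, so \emph{we always assume that $A$ is stable}. For a closed set $Y$ we put $A(Y)=A/\C_0(X\setminus Y)A$, and $a(x)$ is the image of $a$ in $A_x=A(\{x\})$. The function $x\mapsto\|a(x)\|$ is upper semicontinuous and its maximum is $\|a\|$ (see \cite{Bla}). If $J$ is an ideal with image $J_x$ in $A_x$, then $A/J$ is a $\C(X)$-algebra with fibers $A_x/J_x$. Hence $I\subseteq J$ if and only if $I_x\subseteq J_x$ for all $x$. Quotients of admissible algebras are admissible.

Write $\hat a(x)=[a(x)]$ for $a\in A_+$. Proposition \ref{prop:facts}(i) and upper semicontinuity give the following.

\begin{lemma}\label{lem:local}
If $a(x)\preceq b(x)$ and $\e>0$, there are $\delta>0$ and a closed neighborhood $V$ of $x$ such that $(a-\e)_+\preceq(b-\delta)_+$ in $A(V)$. In particular, if $\hat a\leq\hat b$, there is $\delta>0$ such that $(a-\e)_+\preceq(b-\delta)_+$ in every fiber.
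\end{lemma}

We abbreviate $\Gamma(X,F_{\Cu(A)})$ to $\Gamma(A)$. By \cite[Proposition 2.4]{ABP} and multiplication by a cutoff function, a section $f\in\prod_x\Cu(A_x)$ belongs to $\Gamma(A)$ if and only if
\begin{equation}\label{eq:cont}
\text{whenever $u\ll f(x)$, there is $b\in A_+$ with $\hat b\leq f$ and $u\ll\hat b(x)$.}
\end{equation}
This may be taken as the definition. For a trivial field $\C(X,D)$ it describes the lower semicontinuous functions $\mathrm{Lsc}(X,\Cu(D))$. Given an ideal $J$, the images of $f$ and $[a]$ in $\Gamma(A/J)$ and $\Cu(A/J)$ are denoted by $f_J$ and $[a]_J$.

\subsection{Open sets in Banach spaces}
A space is \emph{$n$-connected}, for $n\geq-1$, if it is nonempty and every map into it from a sphere of dimension at most $n$ extends to the ball. The first lemma is standard.

\begin{lemma}\label{lem:dense}
Let $\Phi\colon E\to E'$ be a continuous affine map with dense range between closed affine subspaces of Banach spaces. An open set $\Omega\subseteq E'$ is $n$-connected if and only if $\Phi^{-1}(\Omega)$ is.
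\end{lemma}
\begin{proof}
By partitions of unity, every map from a compact metric space to $E'$ is a uniform limit of maps that factor through $\Phi$. Thus every sphere in $\Omega$ is homotopic to the image of one in $\Phi^{-1}(\Omega)$. Conversely, let $\gamma$ be a sphere in $\Phi^{-1}(\Omega)$ such that $\Phi\gamma$ extends to the ball, and approximate the extension by a map $\Phi\gamma'$. If the approximation is close enough, then $\gamma'$ and the linear homotopy from its boundary values to $\gamma$ lie in $\Phi^{-1}(\Omega)$.
\end{proof}

The second lemma is a finite dimensional form of Uspenskij's selection theorem (\cite{Usp}). We include the short proof.

\begin{lemma}\label{lem:selection}
Let $\dim X\leq d$, let $E$ be a Banach space, and let $\Omega\subseteq X\times E$ be an open set whose slices $\Omega_x$ are $(d-1)$-connected. Then there is a continuous map $y\colon X\to E$ with $y(x)\in\Omega_x$ for all $x$.
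\end{lemma}
\begin{proof}
For $k=0,\dots,d$ we find a finite open cover $\mathcal U$ and a map $\varphi$ from the $k$-skeleton of its nerve to $E$ with the following property: $\varphi(\tau)\subseteq\Omega_x$ whenever $x$ belongs to all the vertices of the simplex $\tau$. For $k=0$ this is possible because $\Omega$ is open and its slices are nonempty.

Suppose that it has been done for some $k<d$, and choose an open cover $\{U'\}_{U\in\mathcal U}$ with $\ol{U'}\subseteq U$. Let $\Delta_x$ be the simplex spanned by the members of $\mathcal U$ that contain $x$. The restriction of $\varphi$ to its $k$-skeleton extends to a map $\psi_x$ from its $(k+1)$-skeleton to $\Omega_x$. Choose an open neighborhood $O_x$ of $x$ such that $O_x\times\mathrm{im}(\psi_x)\subseteq\Omega$, and such that $O_x\cap U'=\emptyset$ whenever $x\notin U$. Let $\mathcal V$ be a finite open cover refining $\{O_x\}$ and $\{U'\}$, and choose $\rho(V)\in\mathcal U$ with $V\subseteq\rho(V)'$. This defines a simplicial map $\rho$ between the nerves. Use $\varphi\rho$ on the $k$-skeleton. Given a $(k+1)$-simplex $\tau$, choose $x$ such that $O_x$ contains a vertex of $\tau$. Then $\rho(\tau)\subseteq\Delta_x$, and we use $\psi_x\rho$ on $\tau$.

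When $k=d$, pass to a refinement of multiplicity at most $d+1$, and compose $\varphi$ with the map into the nerve given by a partition of unity.
\end{proof}

\section{Spaces of unimodular pairs}

Let $R$ be a unital C$^*$-algebra. For $h\in R$, put
\[
W_h=\{s\in R\mid Rs+Rh=R\}=\{s\in R\mid s^*s+h^*h\text{ is invertible}\}.
\]
This open set is invariant under left multiplication by invertible elements and under translation by $\ol{Rh}$. For $s\in W_h$, the equation $ts+t'h=1$ has a solution $(t,t')$ that depends continuously on $s$. If $h\in M_n(\mathbb C)$ has rank $k$, then $W_h$ is homotopy equivalent to the Stiefel manifold of $(n-k)$-frames in $\mathbb C^n$, which is $2k$-connected.

We shall test membership in left ideals on vectors. An element belongs to a closed left ideal $L$ if and only if, in every irreducible representation, it annihilates all the vectors annihilated by $L$ (\cite[Theorem 2.9.5]{Dix}). In particular, $s\in W_h$ if and only if $s$ and $h$ never have a common nonzero null vector.

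\begin{lemma}\label{lem:exchange}
Suppose that $ts+t'h=1$, let $g\in R$, and put
\[
h'=\big(|g-stg|^2+|htg|^2\big)^{1/2}.
\]
Then, for $y\in R$, we have $s+gy\in W_h$ if and only if $1+ytg\in W_{h'}$.
\end{lemma}
\begin{proof}
For a vector $\zeta$ in a representation of $R$,
\begin{equation}\label{eq:null}
h'\zeta=0\iff \text{$\xi=tg\zeta$ satisfies $s\xi=g\zeta$ and $h\xi=0$.}
\end{equation}
If $(s+gy)\xi=h\xi=0$, then $\zeta=-y\xi$ satisfies $\xi=ts\xi=tg\zeta$, so $h'\zeta=(1+ytg)\zeta=0$. If $h'\zeta=(1+ytg)\zeta=0$, then $\xi=tg\zeta$ satisfies $\zeta=-y\xi$, so $(s+gy)\xi=h\xi=0$. The two common null spaces are therefore isomorphic.
\end{proof}

In the proof below, the removal of poles one at a time is in the spirit of the division argument used by Rieffel for crossed products by $\mathbb Z$ (\cite[Section 7]{Rie1}). The final rescaling is the device of Herman and Vaserstein (\cite{HV}).

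\begin{theorem}\label{thm:conn}
Let $R$ be a unital C$^*$-algebra of stable rank one, let $k\geq0$, and put $m=2k+\kappa(R)$. Let $h,c\in R_+$ satisfy $k[c]\leq[h]$, and let $L$ be a closed left ideal contained in $\ol{Rh+\Id(c)}$. Then:
\begin{enumerate}
\item[$(\mathrm A_k)$] Every continuous map from a finite polyhedron of dimension at most $m$ to $1+L$ is a uniform limit of continuous maps into $W_h\cap(1+L)$.
\item[$(\mathrm B_k)$] The space $W_h\cap(1+L)$ is $(m-1)$-connected.
\end{enumerate}
\end{theorem}
\begin{proof}
We fix $R$ and regard $(\mathrm A_k)$ and $(\mathrm B_k)$ as statements about all $h$, $c$ and $L$. In $(\mathrm A_k)$ it is enough to approximate by maps into $W_h$. Indeed, if $\ell\in L$, $e$ is small and $1+\ell+e\in W_h$, then $1+(1+e)^{-1}\ell\in W_h\cap(1+L)$. Thus $(\mathrm A_0)$ holds because $\C(T,R)$ has stable rank one when $\dim T\leq\kappa(R)$. Since $1\in W_h$, we get $(\mathrm B_0)$ at once if $\kappa(R)=0$, and by applying $(\mathrm A_0)$ to segments if $\kappa(R)=1$.

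\medskip
$(\mathrm A_k)\implies(\mathrm B_{k+1})$: Let $m=2k+\kappa(R)$ and suppose that $(k+1)[c]\leq[h]$. We must show that $\Omega=W_h\cap(1+L)$ is $(m+1)$-connected. By Lemma \ref{lem:dense}, applied to the addition map on $(1+L)\times\ol{Rh}$, we may replace $L$ by $\ol{L+Rh}$ and so assume that $h\in L$. Then
\begin{equation}\label{eq:L}
L=\ol{\mathrm{span}}\,\big(Rh+\Id(c)L\big),
\end{equation}
as one checks on vectors, distinguishing whether or not the irreducible representation vanishes on $c$.

Let $\Sigma$ be the unit circle $\T$ or the set $\{\pm1\}$, and let $T$ be a finite polyhedron with $\dim T\leq m$. We claim that \emph{every map $\gamma\colon T\times\Sigma\to\Omega$ is homotopic to one that factors through $T$}. This suffices. When $T$ is a point, the claim shows that $\Omega$ is $1$-connected. If $2\leq j\leq m+1$, composing with a map $S^{j-1}\times\T\to S^j$ of degree one shows that every map $S^j\to\Omega$ is zero on $H_j$. The Hurewicz theorem then gives $\pi_j(\Omega)=0$, by induction on $j$.

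The functions $(z-w)^{-1}$, for $w\in\mathbb C\setminus\T$, span a dense subspace of $\C(\Sigma)$. We approximate $\gamma$ using \eqref{eq:L}, and remove the terms in $Rh$ by a linear homotopy. Thus we may assume that
\begin{equation}\label{eq:poles}
\gamma(z)=1+\ell+\sum_{j=1}^N\frac{y_jc_0r_j}{z-z_j}.
\end{equation}
Here the variable in $T$ is suppressed, $c_0=(c-\delta)_+$ for some $\delta>0$, $\ell\in\C(T,L)$, $y_j\in\C(T,R)$, $r_j\in L$, and the $z_j\notin\T$ are distinct. We show that, if $N\geq1$, such a map is homotopic to one of the same form with $N-1$ poles.

By Proposition \ref{prop:facts}(v), there are $w_0,\dots,w_k\in\ol{hR}$ with $w_i^*w_i=c$ and $w_i^*w_j=0$ for $i\neq j$. Put
\[
v=w_0\max(c,\delta)^{-1/2},\qquad h_1=h(1-vv^*).
\]
Then $v^*,h_1\in\ol{Rh}$ and $v^*vc_0=c_0$, so that $(1-vv^*)vc_0=0$. The row $w=(w_1,\dots,w_k)$ satisfies $h_1w=hw$. As its entries lie in $\ol{hR}$, we get
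\[
k[c]=[w^*w]=[w^*h^2w]\leq[h_1^*h_1].
\]
Moreover, $h-h_1\in\Id(c)$. Hence $(\mathrm A_k)$ applies to $|h_1|$, $c$ and $L$.

Let $\rho(z)$ denote the right hand side of \eqref{eq:poles} without the term $j=N$, and consider
\[
S=\rho(z_N)(1-vv^*)+y_Nv^*\colon T\to 1+L.
\]
By $(\mathrm A_k)$, there is an arbitrarily small $\Delta\in\C(T,L)$ such that $S+\Delta$ takes values in $W_{h_1}$. Replace $S$, $\ell$ and $y_N$ by $S+\Delta$, $\ell+\Delta$ and $y_N+\Delta v$. This does not change the homotopy class of $\gamma$, and we now have
\[
S-\rho(z_N)\in\ol{Rh},\qquad Svc_0=y_Nc_0,\qquad tS+t'h_1=1
\]
for some $t,t'\in\C(T,R)$. Define
\[
q=y_Nc_0r_N(1-vv^*)t.
\]
Since $ty_Nc_0=tSvc_0=vc_0$, we have $qy_Nc_0=0$, and so $q^2=0$. Furthermore,
\begin{equation}\label{eq:residue}
q\rho(z_N)\equiv qS\equiv y_Nc_0r_N\pmod{\ol{Rh}}.
\end{equation}
As $\rho(z_N)\in1+L$, this also shows that $q$ takes values in $L$. Therefore the elements $1-\tau(z-z_N)^{-1}q$, for $\tau\in[0,1]$, are invertible and lie in $1+L$. Multiplying $\gamma$ by them on the left gives a homotopy in $\Omega$ from $\gamma$ to
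\[
\rho(z)-q\,\frac{\rho(z)-\rho(z_N)}{z-z_N}+\frac{y_Nc_0r_N-q\rho(z_N)}{z-z_N}.
\]
By \eqref{eq:residue}, the last term can be removed by a linear homotopy. What remains is
\[
1+\ell+\sum_{j=1}^{N-1}\Big(1+\frac{q}{z_N-z_j}\Big)\frac{y_jc_0r_j}{z-z_j},
\]
and the claim follows.

\medskip
$(\mathrm B_k)\implies(\mathrm A_k)$: Let $s\colon T\to1+L$ be continuous, with $\dim T\leq m$. We may perturb $s$ slightly and add to it any map into $\ol{Rh}$. So we may assume that $s$ takes values in $1+\Id(c_0)$, where $c_0=(c-\delta)_+$ and $\delta>0$. Choose $\delta'>0$ such that $h_0=(h-\delta')_+$ satisfies $k[c_0]\leq[h_0]$. Put $e=\min(h/\delta',1)$ and replace $s$ by $s(1-e)$. Now
\[
sh_0=0\quad\text{and}\quad s\equiv1-e\pmod{\Id(c_0)}.
\]
Fix $\eta\in(0,1)$, and let $g=(\eta-|s^*|)_+\in\C(T,R)$. We claim that, at each point of $T$, the set $\{y\in R\mid s+gy\in W_h\}$ is $(m-1)$-connected.

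Fix a point of $T$. Since $sR+gR=R$ and $R$ has stable rank one, there is $y_0$ such that $u=s+gy_0$ is invertible. Apply Lemma \ref{lem:exchange} to the equation $u^{-1}u+0h=1$, which gives $h'=|hu^{-1}g|$. By Lemma \ref{lem:dense}, it is enough to show that $W_{h'}\cap(1+\ol{Rg})$ is $(m-1)$-connected. We verify the hypotheses of $(\mathrm B_k)$ for $h'$, $c_0$ and $\ol{Rg}$.

From $uh_0=gy_0h_0$ we get $hh_0=(hu^{-1}g)y_0h_0$, whence $k[c_0]\leq[h_0]\leq[h']$. Next, consider a representation that vanishes on $c_0$, in which $s=1-e$ and $g=(e-1+\eta)_+$. If $h'\zeta=0$, then $\xi=u^{-1}g\zeta$ satisfies $h\xi=0$. Thus $s\xi=\xi$ and $g\xi=0$. Taking the inner product of $g\zeta=u\xi=\xi+gy_0\xi$ with $\xi$ gives $\xi=0$, and so $g\zeta=0$. Hence $g\in\ol{Rh'+\Id(c_0)}$, and the claim is proved.

Lemma \ref{lem:selection} now yields $y\in\C(T,R)$ such that $s+gy$ takes values in $W_h$. The same is true of $(1+\lambda g)^{-1}(s+gy)$ for $\lambda>0$, and
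\[
\|(1+\lambda g)^{-1}(s+gy)-s\|\leq\big\|\lambda g(1+\lambda g)^{-1}|s^*|\big\|+\frac{\|y\|}{\lambda}\leq\eta+\frac{\|y\|}{\lambda}.
\]
This is less than $2\eta$ for large $\lambda$.
\end{proof}

\begin{remark}
Apply $(\mathrm A_k)$ in $M_{k+1}(R)$, with $c=e_{11}$ and $h=1-e_{11}$. It follows that $\C(T,R)$ has stable rank at most $k+1$ whenever $R$ has stable rank one and $T$ is a finite polyhedron of dimension at most $2k+\kappa(R)$.
\end{remark}

\section{Fiberwise comparison}

From now on, the fibers of $A$ have stable rank one. We first express Cuntz subequivalence as an open condition.

\begin{definition}
Let $B$ be a C$^*$-algebra, $a\in B_+$, $\e>0$ and $h=(\e-a)_+\in\tilde B$. An element $s\in B$ is an \emph{$\e$-witness for $a$} if $s\in W_h$. If $L$ is a closed left ideal of $B$, we say that $s$ is an \emph{$\e$-witness modulo $L$} if $\tilde Bs+\tilde Bh+L=\tilde B$.
\end{definition}

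Three elementary observations will be used repeatedly.
\begin{enumerate}
\item[(W1)] If $a\preceq b$, then $\ol{bB}$ contains an $\e$-witness for $a$. Indeed, if $\|z^*bz-a\|<\e$, then $z^*bz+h$ is invertible, and we take $s=b^{1/2}z$.
\item[(W2)] If $s$ is an $\e$-witness for $a$ and $e\in\Her((a-\e)_+)_+$, then $ses^*\sim e$, because $he=0$. In particular, if $s\in\ol{bB}$, then $(a-\e)_+\preceq b$.
\item[(W3)] For $a\in A_+$, the pairs $(x,s)$ such that $s(x)$ is an $\e$-witness for $a(x)$ form an open subset of $X\times A$, and $s$ is an $\e$-witness if it is one in every fiber. Indeed, write $s^*s+h^2=\e^2-r$ with $r\in A$. The condition at $x$ is $\|r_+(x)\|<\e^2$.
\end{enumerate}

\begin{lemma}\label{lem:fiber}
Let $D$ be a stable C$^*$-algebra of stable rank one, let $a\preceq b$ in $D_+$, and let $L$ be a closed left ideal of $D$. Let $s\in\ol{bD}$ be an $\e$-witness for $a$ modulo $L$. Put
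\begin{align*}
\Omega&=\{y\in\ol{bL}\mid s+y\text{ is an $\e$-witness for }a\},\\
\mathcal G&=\{u\in\Cu(D)\mid [(a-\eta)_+]+u\leq[b]\text{ for some }\eta\in(0,\e)\}.
\end{align*}
\begin{enumerate}[{\rm (i)}]
\item $\Omega$ is nonempty.
\item If $L\subseteq\Id(c)$ and $k[c]\in\mathcal G$, then $\Omega$ is $(2k+\kappa(D)-1)$-connected.
\item Suppose that $L$ lies in the ideal generated by $\{c\in D_+\mid[c]\in\mathcal G\}$. Then $\Omega$ is $(1+\kappa(D))$-connected. If $D$ is nowhere scattered, then $\Omega$ is $n$-connected for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $R=\tilde D$, $F=\ol{bD}$ and $h=(\e-a)_+$. Note that $F\cap L=\ol{bL}$.

(i): We first check that $W_h\cap F$ is dense in $F$. By (W1), there is $s_0\in F$ with $t_0s_0+t_0'h=1$ for some $t_0,t_0'\in R$. Given $y\in F$, choose a small $r\in R$ such that $1+r+t_0y$ is invertible. Then $y'=y(1+r)^{-1}\in F$ is close to $y$, and
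\[
t_0(s_0+y')+t_0'h=(1+r+t_0y)(1+r)^{-1}
\]
is invertible. Thus $s_0+y'\in W_h$.

Now write $ts+t'h+\ell=1$ with $\ell\in L$, and choose $e\in F$ such that $s+e\in W_h$ and $\|e\|\|t\|<1$. Since $s+e=(1+et)s+et'h+e\ell$, the element $(1+et)^{-1}e\ell=e(1+te)^{-1}\ell$ belongs to $\Omega$.

(ii) and (iii): After a translation we may assume, by (i), that $ts+t'h=1$. Let $h'\in D_+$ be given by Lemma \ref{lem:exchange} with $g=b$, and put $L'=\ol{Ltb}$. Apply Lemma \ref{lem:dense} to the maps $y\mapsto by$ and $y\mapsto1+ytb$ on $L$. It shows that $\Omega$ is $n$-connected if and only if $W_{h'}\cap(1+L')$ is. Observe that $L'$ lies in every ideal containing $L$.

We claim that $u\leq[h']$ for all $u\in\mathcal G$. Let $[(a-\eta)_+]+u\leq[b]$ and $\eta<\eta'<\e$. Suppose that a vector $\zeta$ is annihilated by $h'$ and by $(a-\eta')_+tb$. By \eqref{eq:null}, the vector $\xi=tb\zeta$ is annihilated by the invertible element $h+(a-\eta')_+$. So $\xi=0$ and $b\zeta=s\xi=0$. Hence $b$ lies in the closed left ideal generated by $h'$ and $(a-\eta')_+tb$, and therefore
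\[
[(a-\eta)_+]+u\leq[b]\leq[h']+[(a-\eta')_+].
\]
The claim follows from Proposition \ref{prop:facts}(iv).

Now (ii) is immediate from Theorem \ref{thm:conn}. In (iii) we have $L'\subseteq\Id(h')$, so the theorem applies with $k=1$ and $c=h'$. Finally, let $D$ be nowhere scattered. Multiplying on the left by an approximate unit, we see that any sphere in $W_{h'}\cap(1+L')$ is homotopic to one in $W_{h'}\cap(1+L'')$, where $L''=L'\cap\Id((h'-\delta)_+)$ for some $\delta>0$. For each $k$, Proposition \ref{prop:facts}(vi) gives $c\in D_+$ with $k[c]\leq[h']$ and $L''\subseteq\Id(c)$. So the sphere is null-homotopic by Theorem \ref{thm:conn}.
\end{proof}

\begin{lemma}\label{lem:global}
Let $\dim X\leq d$, let $a,b\in A_+$ and $s\in\ol{bA}$, and let $L$ be a closed left ideal of $A$. Write $L_x$ for the closure of its image in $A_x$. Suppose that, for every $x$, the set of $\e$-witnesses for $a(x)$ in $s(x)+\ol{b(x)L_x}$ is $(d-1)$-connected. Then $s+\ol{bL}$ contains an $\e$-witness for $a$.
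\end{lemma}
\begin{proof}
By (W3) and Lemmas \ref{lem:dense} and \ref{lem:selection}, there is a continuous map $x\mapsto y_x$ from $X$ to $\ol{bL}$ such that $s(x)+y_x(x)$ is an $\e$-witness for $a(x)$. It is a uniform limit of maps $x\mapsto\sum_i\lambda_i(x)z_i$, with $\lambda_i\in\C(X)$ and $z_i\in\ol{bL}$. As the norm is computed fiberwise, the corresponding elements $\sum_i\lambda_iz_i$ converge to some $y\in\ol{bL}$ with $y(x)=y_x(x)$ for all $x$. By (W3), $s+y$ is an $\e$-witness.
\end{proof}

A first consequence is that a large enough gap in the fibers forces comparison. For $k=0$ this is \cite[Theorem 2.6]{ABP}, and for $A=\C(X,\mathcal K)$ it is the rank condition of \cite{RT}.

\begin{theorem}\label{thm:gap}
Let $A$ be a $\C(X)$-algebra whose fibers have stable rank one, and let $k\geq0$. Assume that $\dim X\leq2k$, or that $\dim X\leq2k+1$ and the fibers have no $K_1$ obstructions. Let $a,b\in A_+$, and suppose that for each $x$ there is $c_x\in(A_x)_+$ with
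\[
[a(x)]+k[c_x]\leq[b(x)]\quad\text{and}\quad a(x)\in\Id(c_x).
\]
Then $a\preceq b$.
\end{theorem}
\begin{proof}
For every $\e>0$, the element $s=0$ is an $\e$-witness for $a$ modulo $L=\Id(a)$. Apply Lemmas \ref{lem:fiber}(ii) and \ref{lem:global}, and then (W2).
\end{proof}

We next isolate the part of the algebra in which there is no gap at all.

\begin{definition}
A section $f\in\Gamma(A)$ is \emph{locally a projection} if each point of $X$ has a closed neighborhood $V$ on which $f=\hat q$ for some projection $q\in A(V)$. We denote by $\J(f)$ the set of ideals $J$ of $A$ such that $f_J$ is locally a projection.

If $\hat a\leq f$ and $\e>0$, the \emph{gap ideal} $G_\e(a,f)$ is the ideal generated by those $c\in A_+$ for which there is $\eta\in(0,\e)$ with
\[
[(a(x)-\eta)_+]+[c(x)]\leq f(x)\quad\text{for all }x\in X.
\]
\end{definition}

Clearly $A\in\J(f)$, and any ideal containing a member of $\J(f)$ is again a member. The next lemma is well known for trivial fields (see \cite[Section 3]{Tik}). It allows us to regard $V(A/J)$ as a subsemigroup of $\Cu(A/J)$.

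\begin{lemma}\label{lem:proj}
Let $b\in A_+$ be such that $\hat b$ is locally a projection.
\begin{enumerate}[{\rm (i)}]
\item The spectrum of $b$ misses an interval $(0,\delta)$. So $b$ is equivalent to its support projection, which belongs to $A$.
\item If $a\preceq b$ and $\hat a=\hat b$, then the support projections of $a$ and $b$ are Murray--von Neumann equivalent.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Let $\hat b=\hat q$ near $x$. By Lemma \ref{lem:local}, there is $\delta>0$ with $q(y)\preceq(b(y)-\delta)_+$ for $y$ near $x$. Let $\chi\geq0$ be a continuous function that is nonzero exactly on $(0,\delta)$. Then $[q(y)]+[\chi(b(y))]\leq[q(y)]$ near $x$, and so $\chi(b(y))=0$ by Proposition \ref{prop:facts}(iv). Now use compactness.

(ii): The support of $a$ is equivalent to a subprojection of the support of $b$. Its complement vanishes in every fiber, by stable finiteness.
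\end{proof}

\begin{lemma}\label{lem:gapideal}
Let $f\in\Gamma(A)$, $\hat a\leq f$, $\e>0$ and $G=G_\e(a,f)$.
\begin{enumerate}[{\rm (i)}]
\item $G\in\J(f)$ and $\hat a_G=f_G$.
\item If $f(x)\leq[(a(x)-\e)_+]$ modulo an ideal $I$ of $A_x$, then $G_x\subseteq I$.
\item $\J(f)$ is closed under finite intersections.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): If $\chi\geq0$ is continuous and vanishes outside $(0,\eta)$, where $\eta<\e$, then $\chi(a)$ is one of the generators of $G$. So the spectrum of $a$ in $A/G$ misses $(0,\e)$, and $a$ is equivalent to a projection there. It remains to see that $f_G\leq\hat a_G$. Fix $x$. By Proposition \ref{prop:facts}(ii), there is $c\in A_+$ with
\[
[(a(x)-\e/4)_+]+[c(x)]\leq f(x)\leq[a(x)]+[c(x)].
\]
For $0<\delta<\e/2$ we have $[(a(x)-\e/2)_+]+[(c(x)-\delta)_+]\ll f(x)$. By \eqref{eq:cont} and Lemma \ref{lem:local},
\[
[(a(y)-\e/2-\delta)_+]+[(c(y)-2\delta)_+]\leq f(y)
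\]
for $y$ in a neighborhood of $x$. If $\lambda\in\C(X)_+$ is supported in this neighborhood and $\lambda(x)=1$, then $\lambda(c-2\delta)_+\in G$. Letting $\delta\to0$ gives $c(x)\in G_x$, as required.

(ii): For a generator $c$ of $G$ we have $[(a(x)-\eta)_+]+[c(x)]\leq[(a(x)-\e)_+]$ in $\Cu(A_x/I)$, with $\eta<\e$. So $c(x)\in I$ by Proposition \ref{prop:facts}(iv).

(iii): Let $I,J\in\J(f)$ and $x\in X$. Since $f_I(x)$ and $f_J(x)$ are compact, \eqref{eq:cont} gives $b$ with $\hat b\leq f$ such that $\hat b(x)$ agrees with $f(x)$ modulo $I_x$ and modulo $J_x$. Apply Lemma \ref{lem:local} to the projections that represent $f_I$ and $f_J$ near $x$. We obtain $\delta>0$ such that, for $y$ near $x$, we have $f(y)\leq[(b(y)-\delta)_+]$ modulo $I_y$ and modulo $J_y$. By (ii), $G_\delta(b,f)_y\subseteq I_y\cap J_y=(I\cap J)_y$ for such $y$. By (i), $f_{I\cap J}$ is given by a projection near $x$.
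\end{proof}

\begin{proposition}\label{prop:lift}
Let $A$ be admissible and let $a,b\in A_+$ satisfy $\hat a\leq\hat b$. Let $L\subseteq G_\e(a,\hat b)$ be a closed left ideal of $A$. If $s\in\ol{bA}$ is an $\e$-witness for $a$ modulo $L$, then $s+\ol{bL}$ contains an $\e$-witness for $a$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:fiber}(iii), the sets in Lemma \ref{lem:global} are $1$-connected in case (a), $2$-connected in case (b), and $n$-connected for all $n$ in case (c).
\end{proof}

\begin{definition}\label{def:marked}
A \emph{marked section} is a pair $(f,p)$, where $f\in\Gamma(A)$ and $p=(p_J)_{J\in\J(f)}$ is a family of classes $p_J\in V(A/J)$ such that $\widehat{p_J}=f_J$, and such that $p_J$ maps to $p_K$ whenever $J\subseteq K$. We write $(f,p)\leq(g,q)$ if
\[
f\leq g,\quad\text{and}\quad p_J=q_J\text{ for all }J\in\J(f)\text{ with }f_J=g_J.
\]
The resulting ordered set is denoted by $\Gamma^V(A)$.
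\end{definition}

By Lemma \ref{lem:proj}, there is a map
\[
\beta\colon\Cu(A)\to\Gamma^V(A),\qquad\beta[a]=\big(\hat a,([a]_J)_{J\in\J(\hat a)}\big).
\]
A marked section $\xi$ induces a marked section $\xi_I$ of each quotient $A/I$. This operation preserves the order and commutes with $\beta$.

\begin{theorem}\label{thm:order}
If $A$ is admissible, then $\beta$ is an order embedding.
\end{theorem}
\begin{proof}
Lemma \ref{lem:proj}(ii) shows that $\beta$ preserves the order. Suppose that $\beta[a]\leq\beta[b]$, let $\e>0$, and put $G=G_\e(a,\hat b)$. By Lemma \ref{lem:gapideal}(i) and the definition of the order, $a\sim b$ in $A/G$. By (W1), $\ol{bA}$ contains an $\e$-witness for $a$ modulo $G$. By Proposition \ref{prop:lift}, it contains an $\e$-witness for $a$. Thus $(a-\e)_+\preceq b$ for every $\e>0$.
\end{proof}

\section{Realization of marked sections}

We now prove that $\beta$ is surjective. The approximating elements that we construct play the role of the piecewise characteristic sections of \cite[Section 3]{ABP}. To keep track of the marking, we use induction on the dimension of the set over which a section fails to be a projection.

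Say that $\xi=(f,p)$ has \emph{level at most $k$} if there are $J\in\J(f)$ and a closed set $Z\subseteq X$ with $\dim Z\leq k$ such that $J_x=0$ for all $x\notin Z$. Every marked section has level at most $\dim X$, as one sees by taking $J=A$. If $\xi$ has level at most $-1$, then $0\in\J(f)$ and $\xi=\beta(p_0)$.

\begin{proposition}\label{prop:step}
Let $k\geq0$, and assume that $\beta$ attains every marked section of level at most $k-1$ of every admissible $\C(X)$-algebra. Let $A$ be admissible and let $\xi=(f,p)\in\Gamma^V(A)$ have level at most $k$. Let $a,b\in A_+$ satisfy $\beta[a]\leq\xi$ and $\hat b\leq f$, and let $\e>0$. Then there is $c\in A_+$ such that
\[
\beta[c]\leq\xi,\qquad(a-\e)_+\preceq c,\qquad(b(x)-\e)_+\preceq c(x)\text{ for all }x\in X.
\]
\end{proposition}
\begin{proof}
Let $J$ and $Z$ be as in the definition of the level. Put $a'=(a-\e)_+$, $b'=(b-\e)_+$ and $h=(\e-a)_+$, so that $ha'=0$. All witnesses in this proof are $\e$-witnesses.

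\medskip
\emph{Step 1: Local upper bounds.} We find closed sets $V_1,\dots,V_r$ whose interiors cover $X$, and $e_1,\dots,e_r\in A_+$ with $\hat e_j\leq f$, such that the elements $e_j'=(e_j-\e)_+$ satisfy
\begin{equation}\label{eq:ej}
a'\in\Her(e_j')\quad\text{and}\quad b'\preceq e_j'\quad\text{in }A(V_j).
\end{equation}
Fix $x$. By \eqref{eq:cont}, there is $e$ with $\hat e\leq f$ such that $(a(x)-\e/4)_+$ and $(b(x)-\e/4)_+$ are both subequivalent to $e(x)$. By Lemma \ref{lem:local}, and after multiplying $e$ by a scalar, $(a-\e/2)_+$ and $b'$ are subequivalent to $(e-\e)_+$ in $A(V)$, for a closed neighborhood $V$ of $x$. Since $A(V)$ is stable, a unitary in its unitization conjugates $a'$ into $\Her((e-\e)_+)$ (see \cite[Proposition 1.1]{ABP}). Conjugate $e$ by the inverse of this unitary and lift the result to $A_+$. Then multiply by a positive function that is supported in $V$ and equals $1$ near $x$. Compactness gives the required family.

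By Lemma \ref{lem:gapideal}, the ideal
\[
K=J\cap G_\e(a,f)\cap G_\e(e_1,f)\cap\dots\cap G_\e(e_r,f)
\]
belongs to $\J(f)$. Let $P\in A/K$ be a projection representing $p_K$. Then $\xi_K=\beta[P]$, so $a\preceq P$ in $A/K$ by Theorem \ref{thm:order}. Choose a witness $v\in P(A/K)$ for the image of $a$.

\medskip
\emph{Step 2: A decomposition of $X$.} Let $x\in X$, and choose $j$ with $x\in\mathring V_j$. Put $D=(A/K)_x$. Since $D=Dv(x)+Dh(x)$ and $(\e-e_j(x))_+\notin D$, the element $v(x)$ is a witness for $e_j(x)$ modulo $\ol{Dh(x)}$. Also, $e_j(x)\preceq P(x)$ in $D$. By Lemma \ref{lem:fiber}(i) and (W3), there is $t\in A$ such that $v+Pth$ is a witness for $e_j$ in $(A/K)_y$ for all $y$ near $x$.

Cover $Z$ by finitely many open subsets $O_i$ of $X$ with $\dim(Z\cap\partial O_i)\leq k-1$, each of which has its closure inside one of the neighborhoods just found and inside the corresponding $V_j$. Put $U_i=O_i\setminus\bigcup_{l<i}\ol{O_l}$ and $U=\bigcup_iU_i$. The $U_i$ are pairwise disjoint open sets. Since $Z\setminus U\subseteq\bigcup_i\partial O_i$, the sum theorem gives $\dim(Z\setminus U)\leq k-1$ (see \cite[Chapter 1]{Eng} for the dimension theory used here). For each $i$ we have an index $j(i)$ and an element $t_i\in A$ such that $\ol{U_i}\subseteq V_{j(i)}$ and
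\begin{equation}\label{eq:ti}
v+Pt_ih\text{ is a witness for }e_{j(i)}\text{ in }(A/K)(\ol{U_i}).
\end{equation}

Let $I=\C_0(U)K$. The ideal $K/I$ belongs to $\J(f_I)$ and its fibers vanish outside $Z\setminus U$. So $\xi_I$ has level at most $k-1$, and by assumption there is $g\in A_+$ with $\beta[g]_I=\xi_I$. Adding $\infty_I$ to $[g]$, we may assume by Proposition \ref{prop:facts}(iii) that $\hat g\geq f$. In particular, $K$ is contained in $G_\e(a,\hat g)$ and in each $G_\e(e_j,\hat g)$.

\medskip
\emph{Step 3: Compatible witnesses in $\ol{gA}$.} By Lemma \ref{lem:proj}, the support projection of $g$ in $A/K$ is equivalent to $P$. So there is $w\in\ol{gA}$ with $w^*w=P$ in $A/K$. Left multiplication by $w$ takes witnesses in $P(A/K)$ to witnesses. By Proposition \ref{prop:lift}, applied with $L=K$, the element $wv$ lifts to a witness $s_0\in\ol{gA}$ for $a$.

Fix $i$ and work in $B=A(\ol{U_i})$. Let $K'$ be the image of $K$ in $B$, and let $L=\ol{Bh}$. By \eqref{eq:ti}, the element $s_0+wt_ih$ is a witness for $e_{j(i)}$ modulo $K'$. It is also one modulo $L$, because $B=Bs_0+Bh$. In an irreducible representation, a vector annihilated by $K'L$ is annihilated by $K'$ or by $L$. Hence $s_0+wt_ih$ is a witness for $e_{j(i)}$ modulo $K'\cap L$. Proposition \ref{prop:lift} turns it into a witness by adding an element of $\ol{gBh}$. As the condition is open, this element can be taken in $gBh$ and then lifted to $gAh$. We obtain $s_i\in\ol{gA}$ such that
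\begin{equation}\label{eq:si}
s_ia'=s_0a',\quad\text{and $s_i$ is a witness for $e_{j(i)}$ in $A(\ol{U_i})$.}
\end{equation}

Multiply $s_0$ and all the $s_i$ on the left by $g'(g'+\delta)^{-1}$, where $g'=(g-\delta)_+$. If $\delta>0$ is small enough, then $s_0$ is still a witness for $a$ and \eqref{eq:si} still holds. Now all these elements lie in $\ol{g'A}$. Since $\hat b\leq\hat g$, Lemma \ref{lem:local} allows us to take $\delta$ so small that, in addition, $b'(x)\preceq g'(x)$ for all $x$.

\medskip
\emph{Step 4: A thin neighborhood of $X\setminus U$.} Put $g''=(g-\delta/2)_+$. Let $N_0\supseteq N_1\supseteq\cdots$ be closed neighborhoods of $X\setminus U$ whose intersection is $X\setminus U$. The ideals $I_n=\C_0(X\setminus N_n)K$ increase, and their union is dense in $I$.

We have $\hat g=f$ on $X\setminus U$. By \eqref{eq:cont} and Lemma \ref{lem:local}, we may choose $N_0$ so that $\widehat{g''}\leq f$ on $N_0$. Outside $N_0$, the ideals $I_0$ and $I$ have the same fibers. Therefore $\widehat{g''}\leq f$ modulo $I_0$. Let $H\supseteq I_0$ be the ideal of $A$ such that $H/I_0$ is the gap ideal $G_{\delta/2}(g'',f_{I_0})$ of $A/I_0$.

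By Lemma \ref{lem:gapideal}(i), $H\in\J(f)$, and $[g'']_H$ is a class in $V(A/H)$ that induces $f_H$. Since $\beta[g'']_I\leq\xi_I$, the classes $[g'']_H$ and $p_H$ have the same image in $V(A/(H+I))$. The functor $V$ preserves inductive limits, so we can fix $n$ with
\begin{equation}\label{eq:thin}
[g'']_{H+I_n}=p_{H+I_n}.
\end{equation}

\medskip
\emph{Step 5: The element $c$.} Choose $\lambda\in\C(X)_+$ that equals $1$ on $X\setminus U$ and vanishes outside $N_n$. Choose $\mu_i\in\C(X)_+$ that is nonzero exactly on $U_i$. Define
\[
c=s_0a's_0^*+\lambda g'+\sum_i\mu_is_ie_{j(i)}'s_i^*\in\Her(g').
\]
By (W2), $a'\preceq c$. If $\lambda(x)>0$, then $x\in N_0$ and $c(x)\sim g'(x)$. If $\lambda(x)=0$, then $x$ lies in exactly one $U_i$, and \eqref{eq:ej}, \eqref{eq:si} and (W2) give
\begin{equation}\label{eq:cx}
c(x)=\big(s_i(a'+\mu_ie_{j(i)}')s_i^*\big)(x)\sim e_{j(i)}'(x).
\end{equation}
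In both cases $[b'(x)]\leq[c(x)]\leq f(x)$.

It remains to check the marking. Let $M\in\J(f)$ satisfy $\hat c_M=f_M$. For $x\notin N_n$, equation \eqref{eq:cx} and Lemma \ref{lem:gapideal}(ii) give $K_x\subseteq G_\e(e_{j(i)},f)_x\subseteq M_x$. Hence $I_n\subseteq M$. Modulo $M$ we thus have
\[
f=\hat c\leq\widehat{g'}\leq\widehat{g''}\leq f.
\]
As $g'=(g''-\delta/2)_+$, Lemma \ref{lem:gapideal}(ii) also gives $H\subseteq M$. Finally, $c\preceq g''$, so Lemma \ref{lem:proj}(ii) and \eqref{eq:thin} yield $[c]_M=[g'']_M=p_M$. Therefore $\beta[c]\leq\xi$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a compact metrizable space and let $A$ be a separable $\C(X)$-algebra whose fibers have stable rank one. Assume that
\begin{enumerate}[{\rm (a)}]
\item $\dim X\leq2$, or
\item $\dim X\leq3$ and the fibers have no $K_1$ obstructions, or
\item $\dim X<\infty$ and the fibers are nowhere scattered.
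\end{enumerate}
Then $\beta\colon\Cu(A)\to\Gamma^V(A)$ is an order isomorphism. Under it, addition is given by
\[
(f,p)+(g,q)=\big(f+g,(p_J+q_J)_{J\in\J(f+g)}\big).
\]
\end{theorem}
\begin{proof}
By Theorem \ref{thm:order}, $\beta$ is an order embedding. We prove surjectivity by induction on the level, for all admissible algebras at once. Level $-1$ was dealt with above. Let $\xi=(f,p)$ have level at most $k$, where $k\geq0$, and assume the result for level $k-1$.

Let $(b_n)$ be a sequence in $\{b\in A_+\mid\hat b\leq f\}$ that has every element of this set as a cluster point. Start with $a_0=0$ and $\e_0=1$. Given $\e_{n-1}>0$ and $a_{n-1}$ with $\beta[a_{n-1}]\leq\xi$, apply Proposition \ref{prop:step} to $a_{n-1}$, $b_n$ and some $\e<\min(\e_{n-1},1/n)$, and call the resulting element $a_n$. By Proposition \ref{prop:facts}(i) and Lemma \ref{lem:local}, there is $\e_n>0$ such that
\[
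(a_{n-1}-\e_{n-1})_+\preceq(a_n-\e_n)_+
\]
and $(b_n(x)-1/n)_+\preceq(a_n(x)-\e_n)_+$ for all $x$.

Let $[a]=\sup_n[(a_n-\e_n)_+]$. Then $\hat a\leq f$. If $\hat b\leq f$ and $\e>0$, then $(b-\e)_+\preceq(b_n-1/n)_+$ for some $n$. Hence $\hat b\leq\hat a$, and \eqref{eq:cont} gives $\hat a=f$. If $J\in\J(f)$, then $[a]_J$ is compact by Lemma \ref{lem:proj}(i), so it equals $[(a_n-\e_n)_+]_J$ for some $n$. Since $\beta[(a_n-\e_n)_+]\leq\xi$, this class is $p_J$. Thus $\beta[a]=\xi$.

Finally, let $a,b\in A_+$ and $J\in\J(\hat a+\hat b)$. The spectrum of $a\oplus b$ modulo $J$ misses an interval $(0,\delta)$, and hence so do the spectra of $a$ and $b$. So $J\in\J(\hat a)\cap\J(\hat b)$, and the formula for the sum follows.
\end{proof}

\begin{remark}
Second countable, locally compact base spaces are covered by adding a zero fiber at infinity. If the fibers are simple, every quotient of $A$ has the form $A(Y)$. A marking of $f$ is then a compatible choice of classes in $V(A(Y))$, for the compact sets $Y$ on which $f$ is locally a projection. Thus case (b) gives the computation of $\Cu(\C_0(X))$ in \cite{RT}. Finite, simple, unital, $\mathcal Z$-stable algebras have stable rank one (\cite{Ror2}), so case (c) gives \cite[Theorem 1.1]{Tik} for finite dimensional spaces.
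\end{remark}

\section{When the sections determine the Cuntz semigroup}

We return to the map $\alpha\colon\Cu(A)\to\Gamma(A)$, which is $\beta$ followed by forgetting the marking.

\begin{corollary}\label{cor:iff}
For an admissible $\C(X)$-algebra $A$, the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $\alpha$ is an order isomorphism.
\item $\alpha$ is injective.
\item In every quotient of $A\otimes\mathcal K$, projections that are equivalent in each fiber are equivalent.
\end{enumerate}
\end{corollary}
\begin{proof}
It is clear that (i) implies (ii).

(ii) $\implies$ (iii): Lift two such projections in $A/J$ to $a,b\in A_+$. By Proposition \ref{prop:facts}(iii), $[a]+\infty_J$ and $[b]+\infty_J$ induce the same section. So they are equal, and $[a]_J=[b]_J$.

(iii) $\implies$ (i): By (iii), a class $p_J$ is determined by $f_J$. Hence the conditions that relate these classes to each other in Definition \ref{def:marked} hold automatically. By Theorem \ref{thm:main}, it remains to show that $p_J$ exists for each $f\in\Gamma(A)$ and $J\in\J(f)$.

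Put $B=A/J$. Suppose that $f_J$ is given by projections $q\in B(Y)$ and $q'\in B(Y')$ on closed sets $Y$ and $Y'$. Their images in the stable algebra $B(Y\cap Y')$ are equivalent by (iii). They are therefore conjugate by a unitary in the identity component, which lifts to the unitization of $B(Y')$. After conjugating $q'$, we obtain a projection in the pullback $B(Y\cup Y')$. Finitely many such steps produce $p_J$.
\end{proof}

For a separable C$^*$-algebra $D$ of stable rank one, consider the conditions
\begin{enumerate}
\item[$(\mathrm P_1)$] $K_1(pQp)=0$ for every projection $p$ in every quotient $Q$ of $D\otimes\mathcal K$;
\item[$(\mathrm P_2)$] no quotient of $D\otimes\mathcal K$ contains a nonzero projection.
\end{enumerate}
Algebras without $K_1$ obstructions satisfy $(\mathrm P_1)$. Simple, stably projectionless algebras satisfy both conditions, whatever their $K$-theory.

\begin{corollary}\label{cor:optimal}
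Let $A$ be a separable $\C(X)$-algebra whose fibers have stable rank one. Then $\alpha\colon\Cu(A)\to\Gamma(X,F_{\Cu(A)})$ is an order isomorphism in each of the following cases:
\begin{enumerate}[{\rm (i)}]
\item $\dim X\leq1$ and all fibers satisfy $(\mathrm P_1)$;
\item $\dim X<\infty$ and all fibers satisfy $(\mathrm P_2)$.
\end{enumerate}
Conversely, let $D$ be separable and of stable rank one. If $\alpha$ is injective for $\C(\T,D)$, then $D$ satisfies $(\mathrm P_1)$. If it is injective for $\C(S^2,D)$, then $D$ satisfies $(\mathrm P_2)$.
\end{corollary}
\begin{proof}
(i): Let $p,q\in B=A/J$ be fiberwise equivalent projections. Use Lemma \ref{lem:global} with $a=p$, $b=q$, $\e=1$, $s=0$ and $L=Bp$. By finiteness, the set of witnesses at $x$ is homeomorphic to the group of invertible elements of $p(x)B_xp(x)$. This group is connected, by $(\mathrm P_1)$ and the $K_1$-injectivity of algebras of stable rank one (\cite[Theorem 2.10]{Rie2}). So $p\preceq q$, and Lemma \ref{lem:proj}(ii) and Corollary \ref{cor:iff} apply.

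(ii): Condition $(\mathrm P_2)$ implies that the fibers are nowhere scattered, and that no quotient of $A$ contains a nonzero projection. Apply Corollary \ref{cor:iff}.

For the converse, let $p$ be a projection in a quotient $Q$ of $D\otimes\mathcal K$, and put $E=pQp$. If a unitary $u\in M_n(E)$ has nonzero class in $K_1(E)$, then clutching with $u$ gives a projection over $\T$ that is pointwise, but not globally, equivalent to $p\otimes1_n$. If $p\neq0$, then $[p]\neq0$ in $K_0(E)$ by stable finiteness. By Bott periodicity, the tensor product of $p$ with the Bott projection over $S^2$ is then not equivalent to the constant projection $p$, although it is so at each point. In both cases Corollary \ref{cor:iff} shows that $\alpha$ is not injective.
\end{proof}

In particular, $\Cu(\C(X,D))\cong\mathrm{Lsc}(X,\Cu(D))$ whenever $X$ is finite dimensional and $D$ is separable, simple, stably projectionless and of stable rank one.

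Recall that an ordered semigroup is \emph{almost unperforated} if $(n+1)u\leq nv$ implies $u\leq v$. For trivial fields with pure fibers, the next statement follows from \cite{SV}.

\begin{corollary}
If $A$ is admissible and every $\Cu(A_x)$ is almost unperforated, then so is $\Cu(A)$.
\end{corollary}
\begin{proof}
If $(n+1)[a]\leq n[b]$, then $\hat a\leq\hat b$. If $\hat a_J=\hat b_J$ is locally a projection, then it is zero by stable finiteness, and so $[a]_J=[b]_J=0$. Apply Theorem \ref{thm:order}.
\end{proof}

We conclude by showing that the hypotheses of Theorems \ref{thm:gap} and \ref{thm:main} are needed.

\begin{example}\label{ex:tori}
Fix a line bundle over $\T^2$ with nonzero Chern class, and let $q$ be the projection given by the sum of its $k+1$ pullbacks to $\T^{2k+2}=(\T^2)^{k+1}$. The Euler class of this sum is nonzero. So the trivial projection $p$ of rank one is not subequivalent to $q$.

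We may regard $\C(\T^{2k+2})$ as a field over $\T^{2k+2}$ with fiber $\mathbb C$, or as a field over $\T^{2k+1}$ with fiber $\C(\T)$. In both cases $[p(x)]+k[p(x)]=[q(x)]$ for all $x$. Hence both bounds in Theorem \ref{thm:gap} are sharp, for every $k$.

Now take $k=1$. The sections of $p$ and $q$ differ in every nonzero quotient, so $\beta[p]\leq\beta[q]$. Thus Theorem \ref{thm:main} fails in dimension three for the fiber $\C(\T)$, and in dimension four for the fiber $\mathbb C$. Finally, regard $\C(\T^4)$ as a field over $\T$ with fiber $\C(\T^3)$. Every complex bundle of rank two over $\T^3$ has a nowhere vanishing section, so again $\beta[p]\leq\beta[q]$. Therefore the theorem fails for fibers of stable rank two, even in dimension one.
\end{example}

\begin{example}\label{ex:infinite}
This is a variant of a construction of Hirshberg, R\o rdam and Winter (\cite[Section 4]{HRW}). Let $X=\prod_{j\geq0}Y_j$, where $Y_0=(S^2)^2$ and $Y_j=(S^2)^{2^j}$ for $j\geq1$. Let $\ell_j$ be the pullback to $X$ of the external tensor product of the Hopf bundles on the factors of $Y_j$, and let $y_j$ be its Chern class. Put $E_n=\bigotimes_{j=1}^n(1\oplus\ell_j)$. Let $A$ be the inductive limit of the algebras of sections of $\mathrm{End}(E_n)$, under the maps $a\mapsto a\otimes1$. This is a continuous field whose fibers are all isomorphic to the CAR algebra.

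Let $p=1_A$, and let $q$ be the projection over $\C(X)\subseteq A$ given by $\ell_0\oplus\ell_0$. Then $\hat q=2\hat p$, and so $\beta[p]\leq\beta[q]$. If $p\preceq q$, then $E_n$ embeds in $(\ell_0\oplus\ell_0)\otimes E_n$ for some $n$, so the latter bundle has a nowhere vanishing section. However, on $Y_0\times\dots\times Y_n$ its Euler class
\[
\prod_{S\subseteq\{1,\dots,n\}}\Big(y_0+\sum_{j\in S}y_j\Big)^2
\]
is a positive multiple of the nonzero top class $y_0^2\prod_{j=1}^ny_j^{2^j}$. Indeed, this monomial arises by choosing the largest index in each factor, and all other monomials of the same degree vanish. Hence finite dimensionality cannot be dropped from case (c).
\end{example}

\end{document}
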